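\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ga}{\gamma}
\newcommand{\Ga}{\Gamma}
\newcommand{\la}{\lambda}
\newcommand{\ov}{\overline}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\distor}{\operatorname{distor}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}
\title{Arakelov intersection indices and the geometry of arbitrary convex cocompact fillings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\centerline{\bf Abstract}
{\small
Manin expressed the Archimedean intersection index of two divisors on a compact Riemann surface by series of oriented distances in a hyperbolic handlebody, provided that the limit set has Hausdorff dimension less than one. We remove this hypothesis, and we allow any convex cocompact filling in place of the handlebody. The underlying result concerns the Poincar\'e series of weight two of Schottky and Burnside, which does not converge absolutely once the dimension reaches one. We prove that it always converges locally uniformly, with the expected sum, if the group elements are arranged by the size of their derivative at a base point outside a null set. This also gives geodesic formulas for algebraically trivial cycles on smooth projective varieties of any dimension.}

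\medskip
\centerline{{\bf MSC} (2020): 14G40, 30F40, 30F30, 58J50}

\section{Introduction}

In this paper we show that every convex cocompact hyperbolic $3$-manifold computes the Archimedean intersection indices on its conformal boundary.

Let $\Ga\subset PSL(2,\C)$ be a torsion free convex cocompact group with limit set $\Lambda$ and domain of discontinuity $\Omega\ne\emptyset$. The compact Riemann surface $X=\Ga\backslash\Omega$ bounds the hyperbolic manifold $M=\Ga\backslash\HH^3$. For Schottky groups, Manin \cite{ma} proposed $M$ as a model of $X$ at the infinite place. His evidence is a formula for the intersection index of two divisors of degree zero, whose main term is
\begin{equation}\label{manin}
\sum_{\ga\in\Ga}\distor_{\ell_\ga}(a\ast\ell_\ga,\,b\ast\ell_\ga).
\end{equation}
Here $\ell_\ga$ is the geodesic from $\ga c$ to $\ga d$, the point $a\ast\ell_\ga$ is the foot of the perpendicular from $a$, and $\distor$ is oriented distance.

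Werner \cite{we} carried this idea over to linear cycles on $\PP^{n-1}$, using the symmetric space of $SL(n,\C)$. No discrete group appears there, and her formula consists of a single distance. As soon as a group does appear, there is an obstacle without a $p$-adic counterpart. The series (\ref{manin}) is obtained by integrating
\begin{equation}\label{burnside}
\sum_{\ga\in\Ga}\frac{\ga'(z)}{(\ga z-w)^2},
\end{equation}
and this series converges absolutely if and only if $\dim\Lambda<1$. The formulas of \cite{ma} and \cite{mm} are proved under this assumption.

The convergence problem goes back to Schottky \cite{sch} and Burnside \cite{bu}. Burnside expected absolute convergence for all classical Schottky groups, which was refuted by Myrberg \cite{my}; see also \cite{ak}. Mityushev \cite{mi} proved a uniform convergence result for the groups attached to circular domains. The preprint \cite{hou} states that every surface has some Schottky uniformization with $\dim\Lambda<1$. We do not use this statement, and it says nothing about a given $M$.

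We prove that no hypothesis on $\dim\Lambda$ is needed if the terms are taken in the order of their size. Choose the coordinate so that $\infty\in\Omega$. Then, for almost every $z_0\in\Omega$,
\[
\lim_{\epsilon\to0}\ \sum_{|\ga'(z_0)|\ge\epsilon}\frac{\ga'(z)}{(\ga z-w)^2}=B(z,w)
\]
locally uniformly in $(z,w)$ (Theorem \ref{sharp}). Here $B(z,w)\,dz\,dw$ is the fundamental bidifferential of $X$ whose periods vanish on the cycles that bound in $M$. If the cutoff is smoothed, the same holds for every $z_0$ (Theorem \ref{smooth}).

It follows that (\ref{manin}) converges in this order. Denote its sum by $[a-b,c-d]$. We obtain
\[
\langle{\bf a},{\bf c}\rangle=[{\bf a},{\bf c}]-\sum_{i,j}[{\bf a},{\bf e}'_j]\,(Q^{-1})_{ji}\,[{\bf e}_i,{\bf c}],\qquad Q_{ij}=[{\bf e}_i,{\bf e}'_j],
\]
where the ${\bf e}_i$ and ${\bf e}'_j$ come from loops in $X$ (Theorem \ref{main}). Thus Manin's description holds for every curve and every convex cocompact filling, including fillings which are not handlebodies. We deduce a formula of the same shape for cycles which move in a family over a curve, on any smooth projective variety (Corollary \ref{higher}). We also obtain the classical expansions of the abelian differentials and the prime function for all Schottky groups (Corollary \ref{schottky}).

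The difficulty is the following. There are about $e^{T\dim\Lambda}$ terms of size $e^{-T}$, so we need almost square root cancellation when $\dim\Lambda$ is close to $2$. The meromorphic continuation of related series is known from scattering theory, see \cite{bo} and \cite{gmp}, and Theorem \ref{smooth} is close in spirit to these results. They give no control over sharp cutoffs, and the error terms of \cite{lp1} are too large for our purpose.

We regard the partial sums as the signal which arrives at $X$ when an electromagnetic wave is sent into $M$. Conservation of energy bounds each dyadic range of frequencies by a constant, in the mean over $z_0$. This is not summable. However, only the small part of the wave which is aimed at the limit set can return late, and this gains a power of the frequency. The use of incoming and outgoing waves comes from Lax and Phillips \cite{lp2}. For an auxiliary estimate we adapt Ratner's differential equation for matrix coefficients \cite{ra} and the thickening argument of Margulis, see \cite{em}. Square root cancellation for almost all base points was recently obtained for the counting problem of cocompact Fuchsian groups in \cite{cd}.

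Two questions are not settled here. We do not know whether exceptional points $z_0$ exist. In higher dimensions our manifold depends on the family of cycles, and we say nothing when neither cycle is algebraically trivial.

\section{The hyperbolic manifold and its boundary}

Let $\HH^3=\{(x,y)\in\C\times\R_{>0}\}$, with the metric $y^{-2}(|dx|^2+dy^2)$ and the standard orientation. Lebesgue measure on $\C$ is written $d^2x$. We keep the notation of the introduction and assume $\infty\in\Omega$ and $\Ga\ne1$. The manifold $\ov M=\Ga\backslash(\HH^3\cup\Omega)$ is compact, and its boundary $X$ may be disconnected.

Put $\delta=\max(1,\dim\Lambda)$. We use the following facts from \cite{su1}, \cite{su2}, \cite{su3}. We have $\delta<2$. An orbit in $\HH^3$ has $O(e^{\delta T})$ points in a ball of radius $T$ with fixed centre. For $r\le1$ the $r$-neighbourhood of $\Lambda$ has area $O(r^{2-\delta})$. The spectrum of the Laplacian on $L^2(M)$ is bounded away from $0$.

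For $g\in SL(2,\C)$ with rows $(a_g,b_g)$ and $(c_g,d_g)$ put
\[D_g(z,w)=a_gz+b_g-w(c_gz+d_g).\]
The terms of (\ref{burnside}) are the $D_\ga(z,w)^{-2}$. For $\ga\ne1$ we have $c_\ga\neq0$, and we set
\[t_\ga=2\log|c_\ga|,\qquad\zeta_\ga=\ga\infty,\qquad\zeta'_\ga=\ga^{-1}\infty .\]
We also put $t_1=-\infty$. The points $\zeta_\ga$ and $\zeta'_\ga$ stay in a bounded set, and
\begin{equation}\label{exact}
\ga z=\zeta_\ga-\frac1{c_\ga^2(z-\zeta_\ga')},\qquad D_\ga(z,w)=c_\ga(z-\zeta'_\ga)(\zeta_\ga-w)-c_\ga^{-1}.
\end{equation}

\begin{lem}\label{count}
i) We have $\#\{\ga:t_\ga\le T\}\ll e^{\delta T}$ and $\sum_{t_\ga\ge T}e^{-2t_\ga}\ll e^{-(2-\delta)T}$ for $T\ge0$.

ii) The points $\zeta_\ga$ and $\zeta'_\ga$ have distance $O(e^{-t_\ga})$ from $\Lambda$.

iii) For distinct $\ga_1,\ga_2\neq1$ we have $|\zeta'_{\ga_1}-\zeta'_{\ga_2}|\gg e^{-(t_{\ga_1}+t_{\ga_2})/2}$.
\end{lem}
{\bf Proof: }Apply the first formula in (\ref{exact}) to $z\in\Lambda$. As $\ga z$ is bounded, we get $|c_\ga|\gg1$. Choosing $z$ with $|z-\zeta'_\ga|\ge\frac12{\rm diam}\,\Lambda$ gives ii) for $\zeta_\ga$, and hence for $\zeta'_\ga=\zeta_{\ga^{-1}}$. All entries of $\ga$ are $O(|c_\ga|)$. So $t_\ga$ differs by $O(1)$ from the displacement of a fixed point of $\HH^3$, which gives i). Finally, $|\zeta'_{\ga_1}-\zeta'_{\ga_2}|=|c_{\ga_1\ga_2^{-1}}|/|c_{\ga_1}c_{\ga_2}|$.\hfill$\Box$

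\medskip
Put $k_{z,w}(\zeta,\zeta')=(z-\zeta')^{-2}(\zeta-w)^{-2}$ and $l_{z,w}=-\log|k_{z,w}|$. For $(z,w)$ in a compact subset of $(\Omega\cap\C)^2$ and large $t_\ga$, we get from (\ref{exact})
\begin{equation}\label{approx}
\begin{split}
D_\ga^{-2}&=c_\ga^{-2}k_{z,w}(\zeta_\ga,\zeta'_\ga)+O(e^{-2t_\ga}),\\
2\log|D_\ga|&=t_\ga+l_{z,w}(\zeta_\ga,\zeta'_\ga)+O(e^{-t_\ga}).
\end{split}
\end{equation}
By \ref{count}, errors of size $e^{-2t_\ga}$ are absolutely summable.

Let $L$ be the kernel of $H_1(X,\R)\to H_1(\ov M,\R)$. By Poincar\'e duality it is Lagrangian, and its annihilator $L^\perp\subset H^1(X,\C)$ is the image of $H^1(\ov M,\C)$.

\begin{lem}\label{bidiff}
There is a unique meromorphic bidifferential $B(z,w)\,dz\,dw$ on $X\times X$ which is holomorphic off the diagonal, differs from $(z-w)^{-2}dz\,dw$ by a holomorphic form near the diagonal, and has zero periods on $L$ in the variable $z$. If $\varphi$ is smooth with support in a small disc in $\Omega\cap\C$, then
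\[\eta_\varphi=\pi\varphi\,d\ov z-\Big({\rm p.v.}\int B(z,w)\varphi(w)\,d^2w\Big)dz\]
is a smooth closed form on $X$ whose class lies in $L^\perp$.
\end{lem}
{\bf Proof: }The space $L^\perp$ is isotropic and stable under conjugation. So a holomorphic form $\eta$ with class in $L^\perp$ satisfies $\int\eta\wedge\ov\eta=0$, and vanishes. Hence $H^1(X,\C)=L^\perp\oplus H^{1,0}$. Take the usual normalized bidifferential on each component of $X$ (see \cite{fay}), and subtract the $H^{1,0}$-component of its class in the variable $z$. This gives $B$, and uniqueness is clear. Near the support of $\varphi$, the form $\eta_\varphi$ differs by a holomorphic form from the differential of $\int\varphi(w)(z-w)^{-1}d^2w$. Elsewhere it is holomorphic. Its periods can be computed on cycles which avoid the disc.\hfill$\Box$

\medskip
We say that a family of weighted finite partial sums of (\ref{burnside}) {\em converges to $B$} if, on each compact subset of $\Omega\times\Omega$, their differences with $B$ are eventually holomorphic bidifferentials and tend to zero uniformly. In all our families each term eventually has weight one. By Cauchy's formula it then suffices to check convergence where $z,w\ne\infty$ and $z\notin\Ga w$.

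\section{Waves and their boundary values}

We consider Maxwell's equations in the form $Pu=0$, where $P=\partial_t-i\ast d$ and $u=u_t$ is a complex $1$-form. The operator $\ast d$ is formally self-adjoint with propagation speed one, and $M$ is complete. The energy estimate on shrinking balls (see \cite{ch}) therefore gives
\begin{equation}\label{energy}
\|u_t\|\le\|u_{t_0}\|+\int_{t_0}^t\|(Pu)_s\|\,ds\qquad(t\ge t_0)
\end{equation}
for every smooth $u$ on $M$. In coordinates, the $L^2$-norm is given by $\int|u|_e^2\,d^2x\,dy/y$, where $|\cdot|_e$ is the Euclidean norm and $|dx|_e^2=2$.

Let $g\in SL(2,\C)$. Let $U,V\subset\C$ be discs such that $g^{-1}\ov U$ and $\ov V$ are disjoint subsets of $\Omega$ whose union injects into $X$. Let $f(w,s)$ be a smooth function with support in $K\times[s_0,\infty)$, where $K\subset U$ is compact. Assume that $f(w,s)=\varphi(w)$ for large $s$. We put $F=f+\partial_sf$ and
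\[
W_F(z,\tau)=\sum_{\ga\in\Ga}\int F\big(w,\tau-2\log|D_{g\ga}(z,w)|\big)\,D_{g\ga}(z,w)^{-2}\,d^2w
\]
for $z\in V$ and $\tau\in\R$. The sum is locally finite.

\begin{prop}\label{wave}
i) If $\varphi=0$, then $\|W_F\|_{L^2(V\times\R)}\le\pi\|f\|_{L^2(\C\times\R)}$.

ii) If $g=1$, then $W_F(z,\tau)-\int B(z,w)\varphi(w)\,d^2w$ lies in $L^2(V\times\R_{>0})$.
\end{prop}
{\bf Proof: }We have $\ast(y^{-1}dy\wedge dx)=-i\,dx$. So $\psi(t+\log y)\,dx$ is killed by $P$ for every smooth function $\psi$. The M\"obius transformation $x\mapsto(x-w)^{-1}$ acts on $\HH^3$ by
\[(x,y)\mapsto(x_w,y_w)=\big(\ov v/N,\ y/N\big),\qquad v=x-w,\quad N=|v|^2+y^2.\]
Hence
\[u_t=\int F(w,t+\log y_w)\,dx_w\;d^2w\]
satisfies $Pu=0$. It is supported in the union of the horoballs of diameter $R=e^{t-s_0}$ based at the points of $K$. Therefore $\tilde u_t=\sum_\ga(g\ga)^\ast u_t$ is a locally finite sum and defines a solution on $M$. For very negative $t$ the support of $g^*u_t$ injects into $M$.

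We first describe $u_t$ for such $t$. We have
\[dx_w=N^{-2}\big(y^2\,d\ov x-\ov v^2\,dx-2y\ov v\,dy\big),\]
and only the region $N\le Ry$ contributes. Replacing $F(w,\cdot)$ by $F(x,\cdot)$ causes an error $\ll\int_{|v|^2\le Ry}|v|N^{-1}d^2v\ll\sqrt{Ry}$. After this replacement the coefficients of $dx$ and $dy$ vanish by rotational symmetry. With $\sigma=\log(N/y^2)$, the coefficient of $d\ov x$ becomes
\[\pi\int_0^\infty F(x,t-\log y-\sigma)e^{-\sigma}d\sigma=\pi f(x,t-\log y).\]
Thus
\begin{equation}\label{in}
u_t=\pi f(x,t-\log y)\,d\ov x+O(\sqrt{Ry}).
\end{equation}
The error is supported where $y\le R$ and $x$ is bounded, so its $L^2$-norm is $O(R)$.

Next let $t\to+\infty$, and evaluate $\tilde u_t$ at the point $(z,y)$ with $z\in V$ and $y=e^{\tau-t}$. The function $y_w\circ g\ga$ is at most $y|D_{g\ga}|^{-2}$, and is asymptotic to this value as $y\to0$. The differential of $x_w\circ g\ga$ tends to $-D_{g\ga}^{-2}dz$. For bounded $\tau$ only finitely many $\ga$ contribute. Hence
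\begin{equation}\label{out}
\tilde u_t(z,e^{\tau-t})\longrightarrow-W_F(z,\tau)\,dz .
\end{equation}

If $\varphi=0$, then (\ref{in}) shows that $\|\tilde u_{t_0}\|\to\sqrt2\,\pi\|f\|$ as $t_0\to-\infty$. By (\ref{energy}), this number bounds $\|\tilde u_t\|$ for all $t$. The set $V\times(0,\epsilon)$ injects into $M$ for small $\epsilon$, and $dy/y=d\tau$. So i) follows from (\ref{out}) and Fatou's lemma.

For ii) we subtract a stationary solution. Choose a collar $X\times[0,1]$ of the boundary, with second coordinate $\rho$, whose fibres are orthogonal to $X$. In it the metric has the form $\rho^{-2}(d\rho^2+g_X+O(\rho))$, where $g_X$ is a conformal metric on $X$. We pull back forms from $X$ to the collar. By \ref{bidiff}, the form $\eta=\eta_\varphi$ extends from the collar to a closed form $\tilde\eta$ on $\ov M$, and $P\tilde\eta=0$.

Fix a very negative $t_0$, and a smooth function $\chi$ which is $1$ on $(-\infty,-1]$ and $0$ on $[0,\infty)$. For $t\ge t_0$ put
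\[j_t=\chi(t-t_0+\log\rho)\,\eta^{1,0}.\]
The leading terms in $Pj$ cancel, just as for $\psi(t+\log y)dx$. So the coefficients of $Pj$ are $O(\rho)$ and are supported in $\rho\le e^{t_0-t}$. Hence $\|(Pj)_t\|\ll e^{-t}$.

By (\ref{in}), the coefficients of $\tilde u_{t_0}-\tilde\eta+j_{t_0}$ are $O(\sqrt\rho)$ near $X$, so this form is square integrable. By (\ref{energy}), the norm of $\tilde u_t-\tilde\eta+j_t$ stays bounded. At the points $(z,e^{\tau-t})$ with $z\in V$ and $\tau>0$ we have $j_t=0$, and $\tilde\eta$ tends to $-(\int B\varphi\,d^2w)\,dz$. Now (\ref{out}) and Fatou's lemma give ii).\hfill$\Box$

\section{Smooth truncations}

We first need a bound which allows arbitrary test functions. Let $G=SL(2,\C)$, let $\tilde\Ga$ be the preimage of $\Ga$ in $G$, and let $\Pi$ be the representation of $G$ on $L^2(\tilde\Ga\backslash G)$. We denote by $\|\cdot\|_k$ the Sobolev norm of order $k$ defined by the Lie algebra. Put $a_T={\rm diag}(e^{T/2},e^{-T/2})$. A vector has {\em weight two} if ${\rm diag}(e^{i\vartheta},e^{-i\vartheta})$ multiplies it by $e^{2i\vartheta}$.

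\begin{lem}\label{matrix}
If $v$ and $v'$ are smooth vectors and $v$ has weight two, then
\[|(\Pi(a_T)v,v')|\ll e^{-T}\|v\|_3\|v'\|_3\qquad(T\ge0).\]
\end{lem}
{\bf Proof: }For any smooth vector $u$, the supremum of $|u|$ over the right cosets of $SU(2)$ is a function on $M$ with $L^2$-norm $\ll\|u\|_2$. The mean over spheres of radius $T$ acts by $\sinh(\sigma T)/(\sigma\sinh T)$ at the point $1-\sigma^2$ of the spectrum of the Laplacian. This spectrum is bounded away from $0$. Hence there is an $\epsilon>0$ with
\begin{equation}\label{gap}
|(\Pi(a_T)u,u')|\ll e^{-\epsilon T}\|u\|_2\|u'\|_2
\end{equation}
for all smooth $u,u'$.

Let $H,E_+,E_-$ be the holomorphic left invariant vector fields given by the standard basis of $sl(2,\C)$. Put $C=H^2+2H+4E_-E_+$. The central element $\mathcal A=(C-\ov C)/4$ is skew-symmetric. By \cite{ns} it generates a unitary group which commutes with $\Pi$. This group therefore preserves weights and Sobolev norms.

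The generator of $a_T$ is $Y=(H+\ov H)/2$. On vectors of weight two we have $H-\ov H=2$, hence
\[Y+1-\mathcal A=\ov E_-\ov E_+-E_-E_+ .\]
Put $v_s=e^{(T-s)\mathcal A}v$ and $h(s)=e^s(\Pi(a_s)v_s,v')$. We have $\Pi(a_s)E_-=e^{-s}E_-\Pi(a_s)$, and likewise for $\ov E_-$. So (\ref{gap}) gives
\[|h'(s)|\le|(\Pi(a_s)E_+v_s,\ov E_-v')|+|(\Pi(a_s)\ov E_+v_s,E_-v')|\ll e^{-\epsilon s}\|v\|_3\|v'\|_3 .\]
As $|h(0)|\le\|v\|_0\|v'\|_0$, the claim follows by integrating from $0$ to $T$.\hfill$\Box$

\medskip
For $\Psi\in C_c^\infty(\R\times\C^2)$ we define
\[\mu_T(\Psi)=\sum_{\ga\ne1}c_\ga^{-2}\,\Psi(T-t_\ga,\zeta_\ga,\zeta'_\ga).\]
We denote the variables of $\Psi$ by $(s,\zeta,\zeta')$.

\begin{prop}\label{bounded}
There is an integer $A$ such that $|\mu_T(\Psi)|\ll\|\Psi\|_{C^A}$ for all $T\in\R$ and all $\Psi$ with support in $|s|\le1$.
\end{prop}
{\bf Proof: }We may assume that $T$ is large and that $\Psi$ is supported in a fixed compact set. We use the coordinates
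\[g=\begin{pmatrix}\alpha x&\alpha xu-\alpha^{-1}\\ \alpha&\alpha u\end{pmatrix},\qquad h=\begin{pmatrix}\alpha'x'u'+\alpha'^{-1}&\alpha'x'\\ \alpha'u'&\alpha'\end{pmatrix}\]
on open subsets of $G$. The Haar measure is $dg=|\alpha|^2d^2\alpha\,d^2x\,d^2u$. Fix a non-zero smooth function $\beta\ge0$ with support in $[1,2]$, and put
\[\Phi(g,h)=(\alpha\alpha')^{-2}\,\Psi(-2\log|\alpha\alpha'|,x,x')\,\beta(|\alpha|)\beta(|u|)\beta(|u'|).\]
This function has compact support and has weight two in $h$. Expand it in a Fourier series in the coordinates of $g$, and multiply by a fixed cutoff. This gives $\Phi=\sum_j\phi_j(g)\phi'_j(h)$, where the supports are fixed, the $\phi_j'$ have weight two, and $\sum\|\phi_j\|_{C^3}\|\phi'_j\|_{C^3}\ll\|\Psi\|_{C^A}$ for a suitable $A$. Applying \ref{matrix} to the sums of $\phi_j'$ and $\ov{\phi_j}$ over $\tilde\Ga$, we get
\begin{equation}\label{unfold}
\sum_{\ga\in\tilde\Ga}\int_G\Phi(g,\ga^{-1}ga_T)\,dg\ll e^{-T}\|\Psi\|_{C^A}.
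\end{equation}

Put $\varepsilon=1-e^{-T}uu'$. The equation $\ga=ga_Th^{-1}$ is equivalent to
\[c_\ga=e^{T/2}\alpha\alpha'\varepsilon,\qquad\zeta_\ga=x+\frac{e^{-T}u'}{\alpha^2\varepsilon},\qquad\zeta'_\ga=x'-\frac{e^{-T}u}{\alpha'^2\varepsilon}.\]
For fixed $\ga$ we may therefore integrate over $(\alpha,u,u')$, and in these variables $dg=e^{-2T}|\varepsilon|^{-4}|\alpha|^{-2}d^2\alpha\,d^2u\,d^2u'$. So the integral in (\ref{unfold}) vanishes unless $|t_\ga-T|\le2$, and then it equals
\[\kappa_0\, e^{-T}c_\ga^{-2}\,\Psi(T-t_\ga,\zeta_\ga,\zeta'_\ga)+O(e^{-3T}\|\Psi\|_{C^1})\]
with a constant $\kappa_0>0$. There are $O(e^{2T})$ such $\ga$, and the claim follows.\hfill$\Box$

\medskip
A {\em step function} is a smooth real function $\theta$ on $\R$ which is $0$ near $-\infty$ and $1$ near $+\infty$. Using a partition of unity in $s$, we extend $\mu_T$ to the Schwartz space $\cS$ of $\R\times\C^2$, with
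\begin{equation}\label{tempered}
|\mu_T(\Psi)|\ll\max_{|j|\le A}\,\sup\,(1+s^2)|\partial^j\Psi|
\end{equation}
uniformly in $T$. Explicitly, the sum is now understood as $\lim_{R\to\infty}\sum\theta(R-t_\ga)(\cdots)$, which we denote by $\sum^\flat$. The family $(\mu_T)$ is equicontinuous. So every sequence $T\to\infty$ has a subsequence along which $\mu_T$ converges, uniformly on bounded subsets of $\cS$. By \ref{count}, the limits are supported in $\R\times\Lambda\times\Lambda$. Functions defined only near $\Lambda\times\Lambda$, such as $k_{z,w}$, are tacitly multiplied by a cutoff.

\begin{lem}\label{limit}
Every limit $\nu$ of the $\mu_T$ as $T\to\infty$ has the form $ds\otimes\nu_0$. Moreover,
\[\nu_0\big(k_{z,w}(\zeta,\zeta')\,(\beta(\zeta)+\beta'(\zeta'))\big)=0\]
for all $z,w\in\Omega\cap\C$ and all smooth functions $\beta$ and $\beta'$.
\end{lem}
{\bf Proof: }Let $\theta_0$ be a step function. Put $\theta=\theta_0+\theta_0'$ and
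\[I(T,z,w)=\sum_\ga\theta(T-2\log|D_\ga(z,w)|)\,D_\ga(z,w)^{-2}.\]
Apply \ref{wave} ii) to $f=\varphi\theta_0$. It shows that, as $T\to\infty$,
\begin{equation}\label{weak}
\int\big(I(T+\tau,z,w)-B(z,w)\big)\,\varphi_0(\tau)\varphi_1(z)\varphi(w)\,d\tau\,d^2z\,d^2w\longrightarrow0
\end{equation}
for all test functions $\varphi_0,\varphi_1,\varphi$ on $\R$, $V$, $U$.

We now apply $\partial_\tau$, $\partial_{\ov w}$ or $\partial_{\ov z}$ to $I-B$, by moving the derivative to the test functions. These operators kill $B$ and $D_\ga^{-2}$, so they act only on $\theta$. Passing to the limit with the help of (\ref{exact}) and (\ref{approx}), we find
\begin{equation}\label{kill}
\nu\big(m\,k_{z,w}\,\psi(s-l_{z,w})\big)=0\qquad\mbox{for }m=1,\quad m=\frac1{\ov w-\ov\zeta},\quad m=\frac1{\ov z-\ov{\zeta'}},
\end{equation}
where $\psi=\theta'$. These $\psi$ span $(1+\partial)C_c^\infty(\R)$, which is dense in the Schwartz space. By continuity, (\ref{kill}) holds for all Schwartz functions $\psi$ and all $z,w\in\Omega\cap\C$.

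Take $m=1$, $w=1/v$ and $z=1/v'$ with small $v,v'$. After translating and rescaling $\psi$, we get for all $\chi\in C_c^\infty(\R)$
\[\nu\Big(\int\chi(\omega)e^{i\omega s}e_\omega(v\zeta)e_\omega(v'\zeta')\,d\omega\Big)=0,\qquad e_\omega(x)=(1-x)^{-2-i\omega}(1-\ov x)^{-i\omega}.\]
The Taylor coefficients of $e_\omega$ in $x,\ov x$ are polynomials in $\omega$ with no real zero other than $0$. Differentiate at $v=v'=0$. It follows that $\nu(\psi(s)p)=0$ if $p$ is a polynomial in $\zeta,\ov\zeta,\zeta',\ov{\zeta'}$ and $\hat\psi\in C_c^\infty(\R\setminus\{0\})$. By density this holds for all smooth $p$. So the distribution $\psi\mapsto\nu(\psi p)$ is a polynomial in $s$. Its translates are bounded by \ref{bounded}, hence it is constant. Thus $\nu=ds\otimes\nu_0$.

The second case of (\ref{kill}) now says that $\nu_0$ kills $(1-v\zeta)^{-2}(1-\ov{v\zeta})^{-1}(z-\zeta')^{-2}$ for all small $v$. Differentiating again, we see that it kills $p(\zeta)(z-\zeta')^{-2}$ for all smooth $p$. In the same way, the third case shows that it kills $(\zeta-w)^{-2}p(\zeta')$.\hfill$\Box$

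\begin{thm}\label{smooth}
Let $\theta$ be a step function, and let $\beta,\beta'$ be smooth real functions near $\Lambda$. Let $s_\ga\in\R\cup\{-\infty\}$ satisfy $s_\ga=t_\ga+\beta(\zeta_\ga)+\beta'(\zeta'_\ga)+O(e^{-t_\ga})$ for large $t_\ga$. Then $\sum_\ga\theta(T-s_\ga)D_\ga^{-2}$ converges to $B$ as $T\to\infty$. In particular, $B$ is symmetric.
\end{thm}
{\bf Proof: }Put $J_T=\sum\theta(T-t_\ga)D_\ga^{-2}$. Let $\theta_1$ be another step function. By (\ref{approx}), the sum $\sum\theta_1(T-s_\ga)D_\ga^{-2}$ differs from $J_T$ by $\mu_T(k_{z,w}\Psi)+o(1)$, where
\[\Psi=\theta_1(s-\beta(\zeta)-\beta'(\zeta'))-\theta(s),\qquad\int\Psi\,ds={\rm const}-\beta(\zeta)-\beta'(\zeta').\]
By \ref{limit} this difference tends to zero. The convergence is locally uniform in $(z,w)$, and uniform for $\beta,\beta'$ in bounded sets. So it suffices to treat $J_T$.

The same comparison gives $I(T+\tau,z,w)-J_T(z,w)\to0$ locally uniformly. Hence (\ref{weak}) implies $\int(J_T-B)\varphi_1\varphi\to0$. By the Banach--Steinhaus theorem this is uniform on compact sets of test functions $\varphi_1,\varphi$. As $J_T-B$ is holomorphic on $V\times U$, its values are obtained by taking translates of radial test functions. So $J_T$ converges to $B$. Symmetry follows from $t_{\ga^{-1}}=t_\ga$ and $D_{\ga^{-1}}(w,z)^2=D_\ga(z,w)^2$.\hfill$\Box$

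\section{Sharp truncations}

Fix discs $V\Subset V'\Subset\Omega\setminus\Ga\infty$ such that $\ov{V'}$ injects into $X$. For $z\in V$ and $\ga\ne1$ put
\[t_\ga(z)=-\log|\ga'(z)|=t_\ga+2\log|z-\zeta'_\ga|,\qquad\xi_\ga(z)=(z-\zeta'_\ga)^{-1}.\]
Then $t_\ga(z)=t_\ga+O(1)$, and there is an $R_0$ which bounds all $|\zeta_\ga|$ and $|\xi_\ga(z)|$. For $j=2,3$ put
\[K_j=\{(\omega,\zeta,\xi)\in\R\times\C^2:\ 1/j\le|\omega|\le j,\ |\zeta|\le jR_0,\ |\xi|\le jR_0\}.\]
A {\em symbol} is a smooth function $\sigma$ with support in $K_3$. For $\la\ge1$ we define
\begin{align*}
S_\la\sigma(T,z)&={\sum_{\ga\ne1}}^\flat\ga'(z)\int\sigma(\omega,\zeta_\ga,\xi_\ga(z))\,e^{i\la\omega(T-t_\ga(z))}d\omega,\\
S^\ast_\la\sigma(z)&=\sup\{|S_\la\sigma(T,z)|:\ e^{14T}\ge\la\}.
\end{align*}
By (\ref{tempered}) we have, uniformly in $T$ and $z$,
\begin{equation}\label{crude}
|S_\la\sigma(T,z)|\ll\la^A\|\sigma\|_{C^{A+2}}.
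\end{equation}
Our aim is to replace $\la^A$ by a negative power of $\la$, in the mean over $z$. Let $\mathcal N(\sigma)$ be the sum of the $L^2$-norms of $\sigma$ and of its derivatives of order at most two in $\xi,\ov\xi$. It is essential that no derivatives in $\zeta$ occur. Put $\kappa=(2-\delta)/14$.

\begin{lem}\label{key}
There is a $k_0$ with the following property. For large $\la$, every symbol $\sigma$ determines a symbol $\sigma_1$ such that
\[\|S_\la^\ast(\sigma-\sigma_1)\|_{L^2(V)}\ll\mathcal N(\sigma)+\la^{-\kappa}\|\sigma\|_{C^{k_0}}.\]
Moreover, for every $k$ there is a $k'$ with $\|\sigma_1\|_{C^k}\ll_k\la^{-1/2}\|\sigma\|_{C^{k'}}$.
\end{lem}
{\bf Proof: }By Fourier inversion we write
\[\sigma(\omega,\zeta,\xi)=\iint\hat\sigma(\omega,p,q)\,e^{2i\omega\re(p\zeta-q\xi)}\,d^2p\,d^2q .\]
Let $\tilde\sigma=\hat\sigma\cdot\chi_0(\la^{-1/4}p,\la^{-1/4}q)$, where $\chi_0$ is a fixed cutoff equal to $1$ near the origin. Put
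\[n=(1-p\zeta/\la)(1+q\xi/\la),\qquad E=n^{-2}|n|^{-2i\la\omega}.\]
On the support of $\tilde\sigma$ we have $E=e^{2i\omega\re(p\zeta-q\xi)}(1+O(\la^{-1/2}))$. All derivatives of the error with respect to $(\omega,\zeta,\xi)\in K_3$ are $O(\la^{-1/2})$ as well. Let $\chi_1(\zeta,\xi)$ be equal to $1$ for $|\zeta|,|\xi|\le R_0$ and supported in $|\zeta|,|\xi|\le3R_0$. Define
\[\sigma_1=\chi_1\cdot\Big(\sigma-\iint\tilde\sigma E\,d^2p\,d^2q\Big).\]
Since $\hat\sigma$ decreases rapidly in $(p,q)$, the bounds for $\|\sigma_1\|_{C^k}$ follow.

Put $G_q(p,s)=\int\tilde\sigma(\omega,p,q)e^{i\omega s}d\omega$, $v=p/\la$ and $z_q=z+q/\la$. The term of $\ga$ in $S_\la(\sigma-\sigma_1)(T,z)$ is exactly
\begin{equation}\label{term}
\iint P_\ga^{-2}\,G_q\big(p,\la(T-2\log|P_\ga|)\big)\,d^2p\,d^2q,\qquad P_\ga=(c_\ga z_q+d_\ga)(1-v\zeta_\ga).
\end{equation}
Let $g\in SL(2,\C)$ have rows $(0,i)$ and $(i,0)$. By (\ref{exact}),
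\[-iD_{g\ga}(z_q,v)=P_\ga+v/c_\ga=P_\ga\big(1+O(|p|\la^{-1}e^{-t_\ga})\big).\]
Replace $P_\ga$ by $-iD_{g\ga}(z_q,v)$ in (\ref{term}). For a suitable $k_0$ this changes the term by $O(e^{-2t_\ga}\|\sigma\|_{C^{k_0}})$. If $t_\ga\le T-C$ with a large constant $C$, the decay of $G_q$ in $s$ gives a further factor $\la^{-1}$. By \ref{count}, the total change is
\[\ll(e^{-(2-\delta)T}+\la^{-1})\|\sigma\|_{C^{k_0}}\ll\la^{-\kappa}\|\sigma\|_{C^{k_0}}\]
when $e^{14T}\ge\la$. Adding a term for $\ga=1$ costs $O(\la^{-1}\|\sigma\|_{C^{k_0}})$, again by the decay in $s$. Hence
\begin{equation}\label{beam}
S_\la(\sigma-\sigma_1)(T,z)=-\int W_{F_q}(z_q,T)\,d^2q+O(\la^{-\kappa}\|\sigma\|_{C^{k_0}}),
\end{equation}
where $F_q(v,s)=\la^2G_q(\la v,\la s)$. Here $W$ is formed with $g$, the disc $V'$ and a small disc $U$ around $0$, and its sum is taken in the sense of $\sum^\flat$. For large $\la$ we have $v\in U$ and $z_q\in V'$.

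The function $f_q=(1+\partial_s)^{-1}F_q$ is a Schwartz function with compact support in $v$. Proposition \ref{wave} i) remains valid for such functions. Indeed, approximate $f_q$ by cutting it off in $s$. The corresponding $W$ converge pointwise, because by the comparison just made they consist of a value of $\mu_T$ and a dominated series. Then apply Fatou's lemma.

We have $\|F_q\|_{L^2}=\la^{1/2}\|G_q\|_{L^2}$, and the Fourier transform of $F_q$ in $s$ is supported in $\la/3\le|\omega|\le3\la$. Applying \ref{wave} i) to $f_q$ and $\partial_sf_q$, we obtain
\[\|W_{F_q}\|_{L^2(V'\times\R)}\ll\la^{-1/2}\|G_q\|_{L^2},\qquad\|\partial_TW_{F_q}\|_{L^2(V'\times\R)}\ll\la^{1/2}\|G_q\|_{L^2}.\]
A function $h$ on $\R$ satisfies $\sup|h|^2\le2\|h\|_{L^2}\|h'\|_{L^2}$. So the $L^2(V')$-norm of $\sup_T|W_{F_q}|$ is $\ll\|G_q\|_{L^2}$. Finally, the Cauchy--Schwarz inequality and Plancherel's theorem give
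\[\int\|G_q\|_{L^2}\,d^2q\ll\Big(\int(1+|q|)^4\|G_q\|_{L^2}^2\,d^2q\Big)^{1/2}\ll\mathcal N(\sigma).\]
Together with (\ref{beam}) this proves the lemma.\hfill$\Box$

\begin{prop}\label{maximal}
There are $\kappa'>0$ and $k$ such that $\|S^\ast_\la\sigma\|_{L^2(V)}\ll\la^{-\kappa'}\|\sigma\|_{C^k}$ for all symbols $\sigma$ and all $\la\ge1$.
\end{prop}
{\bf Proof: }By (\ref{crude}) we may assume that $\la$ is large. Apply \ref{key} to $\sigma$, then to $\sigma_1$, and so on, $2A+1$ times in all. Estimate the last remainder by (\ref{crude}). For a suitable $k$ this gives
\begin{equation}\label{iter}
\|S_\la^\ast\sigma\|_{L^2(V)}\ll\mathcal N(\sigma)+\la^{-\kappa}\|\sigma\|_{C^k}.
\end{equation}

Put $r=\la^{-\epsilon}$ with $0<\epsilon<\min(1/28,\kappa/(2k))$. Let $\chi_r(\zeta)$ be equal to $1$ on the $r$-neighbourhood of $\Lambda$ and supported in the $3r$-neighbourhood, with $0\le\chi_r\le1$ and $\|\chi_r\|_{C^k}\ll r^{-k}$. Its support has area $O(r^{2-\delta})$. So (\ref{iter}) yields
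\[\|S^\ast_\la(\chi_r\sigma)\|_{L^2(V)}\ll(r^{1-\delta/2}+\la^{-\kappa/2})\|\sigma\|_{C^k}.\]
By \ref{count} ii), the symbol $(1-\chi_r)\sigma$ involves only the $O(\la^{2\epsilon})$ elements with $t_\ga\le\epsilon\log\la+O(1)$. They satisfy $T-t_\ga(z)\ge1$ when $e^{14T}\ge\la$. Integration by parts in $\omega$ bounds their contribution by $O(\la^{2\epsilon-1}\|\sigma\|_{C^1})$.\hfill$\Box$

\begin{lem}\label{separate}
For almost every $z\in V$ and all sufficiently large $T$, at most one $\ga$ satisfies $|t_\ga(z)-T|\le e^{-7T}$.
\end{lem}
{\bf Proof: }Let $n$ be a positive integer, and let $\ga_1,\ga_2\ne1$ be distinct with $t_{\ga_i}\le n+O(1)$. Then $t_{\ga_1}(z)-t_{\ga_2}(z)={\rm const}+2\log|m(z)|$, where $m(z)=(z-\zeta'_{\ga_1})/(z-\zeta'_{\ga_2})$. On $V$ the map $m$ is injective and bounded, and $|m'|\gg e^{-n}$ by \ref{count} iii). It sends the set where $|t_{\ga_1}(z)-t_{\ga_2}(z)|\le2e^{-7(n-1)}$ into an annulus of area $O(e^{-7n})$. So this set has area $O(e^{-5n})$. There are $O(e^{4n})$ pairs, and the Borel--Cantelli lemma applies.\hfill$\Box$

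\begin{thm}\label{sharp}
For almost every $z_0\in\Omega$, the sums
\[\sum_{|\ga'(z_0)|\ge e^{-T}}\frac{\ga'(z)}{(\ga z-w)^2}\]
converge to $B(z,w)$ as $T\to\infty$.
\end{thm}
{\bf Proof: }Countably many discs $V$ cover $\Omega\setminus\Ga\infty$, so we may work in one of them. From now on $\la$ runs over the powers of two. Let $m_\la(z)$ be the supremum of $S^\ast_\la\sigma(z)$ over all $\sigma$ with support in $K_2$ and $\|\sigma\|_{C^{k+6}}\le1$, with $k$ as in \ref{maximal}.

Expand such a $\sigma$ in a Fourier series, and multiply by a fixed cutoff supported in $K_3$. This writes $\sigma$ as a combination of fixed symbols $\sigma^{(j)}$, $j\in\Z^5$, with $\|\sigma^{(j)}\|_{C^k}\ll(1+|j|)^k$ and with coefficients $O((1+|j|)^{-k-6})$. Hence \ref{maximal} gives $\|m_\la\|_{L^2(V)}\ll\la^{-\kappa'}$. Therefore almost every $z_0\in V$ satisfies $\sum_\la m_\la(z_0)<\infty$ as well as \ref{separate}. Fix such a point.

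Let $(z,w)$ vary in a compact subset of $(\Omega\cap\C)^2$. By (\ref{approx}) we have for large $t_\ga$
\[D_\ga(z,w)^{-2}=\ga'(z_0)\,\phi(\zeta_\ga,\xi_\ga(z_0))+O(e^{-2t_\ga}).\]
Here $\phi(\zeta,\xi)$ is the function $\xi^{-2}k_{z,w}(\zeta,z_0-1/\xi)$, cut off so that $(\zeta,z_0-1/\xi)$ stays near $\Lambda\times\Lambda$. It is supported in $|\zeta|,|\xi|\le2R_0$ and varies in a bounded subset of $C^\infty$.

Let $\theta$ be a step function with $\theta(s)=0$ for $s\le-1$ and $\theta(s)+\theta(-s)=1$. Put $N=e^{7T}$ and $r_T(s)=\theta(Ns)-\theta(s)$. By \ref{smooth}, the sum with weights $\theta(T-t_\ga(z_0))$ converges to $B$. By \ref{separate}, the sum with weights $\theta(N(T-t_\ga(z_0)))$ differs from the sum in the theorem by at most one term, of size $O(e^{-T})$. So it remains to show that
\begin{equation}\label{rest}
\sum_{\ga\ne1}r_T(T-t_\ga(z_0))\,\ga'(z_0)\,\phi(\zeta_\ga,\xi_\ga(z_0))\longrightarrow0
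\end{equation}
uniformly in $\phi$.

Write $\theta'(s)=\int h(\omega)e^{i\omega s}d\omega$. Then $r_T(s)=\int\hat r_T(\omega)e^{i\omega s}d\omega$ with $i\omega\,\hat r_T(\omega)=h(\omega/N)-h(\omega)$. Let $\beta_0$ be smooth, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. Put $\beta_1(\omega)=\beta_0(\omega)-\beta_0(2\omega)$. For a fixed power of two $\la_0$, we decompose $\hat r_T$ according to
\[1=\beta_0(\omega/\la_0)+\sum_{\la>\la_0}\beta_1(\omega/\la).\]
By (\ref{tempered}) this decomposes the sum in (\ref{rest}).

The first piece is $\mu_T(\Psi)$, where $\Psi$ varies in a bounded subset of $\cS$, since $r_T$ is uniformly bounded with support in $[-1,1]$. As $r_T$ is odd, we have $\int\Psi\,ds=0$. So this piece tends to zero by \ref{limit}.

The piece with index $\la$ is $S_\la\sigma(T,z_0)$, where
\[\sigma=\beta_1(\omega)\,\frac{h(\la\omega/N)-h(\la\omega)}{i\omega}\,\phi(\zeta,\xi).\]
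These symbols are supported in $K_2$ and uniformly bounded in $C^\infty$. For $\la\le N^2=e^{14T}$ the piece is therefore $O(m_\la(z_0))$. For $\la>N^2$ we have $\la/N>\la^{1/2}$, and the rapid decay of $h$ together with (\ref{crude}) shows that it is $O(\la^{-1})$. Hence the upper limit of the absolute value of the sum in (\ref{rest}) is $\ll\sum_{\la>\la_0}(m_\la(z_0)+\la^{-1})$. Letting $\la_0\to\infty$ proves the theorem.\hfill$\Box$

\section{Archimedean intersections}

Let ${\bf a}$ and ${\bf c}$ be divisors on $X$ with disjoint supports and of degree zero on each component. Let $\omega_{\bf c}$ be the differential of the third kind with residue divisor ${\bf c}$ and purely imaginary periods. The Archimedean intersection index is
\[\langle{\bf a},{\bf c}\rangle=-\re\int_\alpha\omega_{\bf c},\qquad\partial\alpha={\bf a}.\]
Thus $\langle{\bf a},{\rm div}f\rangle=-\log|f({\bf a})|$. Both this index and our distances in $\HH^3$ are half of those in \cite{we}.

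Let $a,b,c,d\in\PP^1(\C)$ be distinct, and let $\ell$ be the geodesic from $c$ to $d$. Moving $(c,d)$ to $(0,\infty)$, one finds as in \cite{ma} that
\begin{equation}\label{cross}
\distor_\ell(a\ast\ell,b\ast\ell)=-\re\int_b^a d\log\frac{w-c}{w-d}.
\end{equation}
We denote this number by $\Delta(a-b,c-d)$ and extend $\Delta$ bilinearly.

A divisor on $\Omega$ is called {\em admissible} if it bounds a $1$-chain in $\Omega$. Every divisor on $X$ of degree zero on each component has an admissible lift. Admissible divisors are called {\em disjoint} if their supports have disjoint images in $X$.

Choose loops $\beta_1,\ldots,\beta_r$ in $X$ which form a basis of $H_1(X,\R)/L$, and lift them to paths in $\Omega$. The boundaries of these paths have the form ${\bf e}_i=g_iw_i-w_i$ with $g_i\in\Ga$. Let ${\bf e}'_i=g_iw'_i-w'_i$ be obtained by moving the base points. For a Schottky group one can take free generators $g_1,\ldots,g_r$.

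\begin{thm}\label{main}
Let $\Ga$ be any torsion free convex cocompact group with $\infty\in\Omega$, and let $z_0$ lie outside the null set of Theorem \ref{sharp}. Let ${\bf a}$ and ${\bf c}$ be disjoint admissible divisors.

i) The limit
\[[{\bf a},{\bf c}]=\lim_{\epsilon\to0}\ \sum_{|\ga'(z_0)|\ge\epsilon}\Delta({\bf a},\ga{\bf c})\]
exists and does not depend on $z_0$.

ii) Choose the base points so that ${\bf a}$, ${\bf c}$ and all ${\bf e}_i$, ${\bf e}'_j$ are pairwise disjoint. Then the matrix $Q_{ij}=[{\bf e}_i,{\bf e}'_j]$ is invertible, and the images of ${\bf a}$ and ${\bf c}$ in $X$ satisfy
\begin{equation}\label{formula}
\langle{\bf a},{\bf c}\rangle=[{\bf a},{\bf c}]-\sum_{i,j}[{\bf a},{\bf e}'_j]\,(Q^{-1})_{ji}\,[{\bf e}_i,{\bf c}].
\end{equation}

iii) Let ${\bf a}=a-b$ and ${\bf c}=c-d$ be non-zero. Let $\ell_\ga$ be the geodesic from $\ga c$ to $\ga d$, and let $s_\ga$ be its distance from the geodesic joining $a$ and $b$. Then for every step function $\theta$
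\[[{\bf a},{\bf c}]=\lim_{T\to\infty}\sum_{\ga\in\Ga}\theta(T-s_\ga)\,\distor_{\ell_\ga}(a\ast\ell_\ga,b\ast\ell_\ga).\]
\end{thm}

Part iii) involves neither a coordinate nor a base point. We give the consequence for higher dimensions first. Let $Y$ be a smooth projective complex variety and $W$ a homologically trivial cycle of codimension $p$. Choose a Green form $g_W$ of logarithmic type with $dd^cg_W+\delta_W=0$, as in \cite{giso}. For a homologically trivial cycle $Z$ of dimension $p-1$ which does not meet $W$, put $\langle Z,W\rangle=\frac12\int_Zg_W$.

\begin{cor}\label{higher}
Let $X$ be connected, and let $\Theta$ be a $p$-dimensional cycle on $X\times Y$ whose components dominate $X$ and meet $X\times W$ properly. Let ${\bf a}=\sum n_aa$ be a divisor of degree zero on $X$ such that the support of $\Theta$ does not meet $\{a\}\times W$ when $n_a\neq0$. Put $Z=\sum n_a\Theta_a$ and ${\bf c}={\rm pr}_{1\ast}(\Theta\cdot(X\times W))$. Then, for every convex cocompact filling of $X$, the index $\langle Z,W\rangle$ equals the right hand side of (\ref{formula}), formed with disjoint admissible lifts of ${\bf a}$ and ${\bf c}$.
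\end{cor}
For $p=1$ one can take for $X$ a smooth curve through the support of $Z$. So the corollary covers N\'eron's local pairing on every smooth projective variety.

\medskip
{\bf Proof of Corollary \ref{higher}: }The function $G(x)=\int_{\Theta_x}g_W$ represents the current ${\rm pr}_{1\ast}({\rm pr}_2^\ast g_W\wedge\delta_\Theta)$. By the compatibility of Green currents with proper intersection and direct image \cite{giso}, we have $dd^cG+\delta_{\bf c}=0$. Moreover, $G$ is continuous near the support of ${\bf a}$. Hence ${\bf c}$ has degree zero and $\langle Z,W\rangle=\frac12G({\bf a})=\langle{\bf a},{\bf c}\rangle$.\hfill$\Box$

\medskip
{\bf Proof of Theorem \ref{main}: }Choose chains $\alpha$ and $\varsigma$ in $\Omega$, in general position, with boundaries ${\bf a}$ and ${\bf c}$. Put $\nu_\varsigma=(\int_\varsigma B(z,w)\,dz)\,dw$. We have
\[\Big(\int_d^cD_\ga(z,w)^{-2}dz\Big)dw=d\log\frac{w-\ga c}{w-\ga d}.\]
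So $\nu_\varsigma$ is a differential of the third kind on $X$ whose residue divisor is the image of ${\bf c}$. By \ref{sharp} and (\ref{cross}), the limit in i) exists and
\begin{equation}\label{bracket}
[{\bf a},{\bf c}]=-\re\int_\alpha\nu_\varsigma .
\end{equation}

Let $\mathfrak z$ be a real cycle in general position whose class lies in $L$. Interchanging the two integrations of $B$ produces a term $\pm2\pi i$ at each crossing. Since $B$ is symmetric and has zero periods on $L$, we get
\begin{equation}\label{period}
\int_{\mathfrak z}\nu_\varsigma=2\pi i\,(\mathfrak z\cdot\varsigma),
\end{equation}
with a suitable sign convention for the intersection number. In particular, the periods of $\nu_\varsigma$ on $L$ are purely imaginary.

Let $\omega_j$ be the differential obtained by taking for $\varsigma$ the path with boundary ${\bf e}_j'$. It is holomorphic. The intersection pairing between $L$ and $H_1(X,\R)/L$ is perfect, so the $\omega_j$ are linearly independent by (\ref{period}). By (\ref{bracket}) we have $Q_{ij}=-\re\int_{\beta_i}\omega_j$. If $Qx=0$ for a real vector $x$, then all periods of $\sum x_j\omega_j$ are purely imaginary. Hence this differential vanishes, and $x=0$. Thus $Q$ is invertible.

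Now put $x_j=\sum_i(Q^{-1})_{ji}[{\bf e}_i,{\bf c}]$. The differential $\nu_\varsigma-\sum x_j\omega_j$ has purely imaginary periods on $L$ and on all $\beta_i$. So it is equal to $\omega_{\bf c}$, and (\ref{bracket}) gives (\ref{formula}).

For iii), recall that the cross ratio of the end points of two geodesics at complex distance $u$ is $\tanh^2(u/2)$. For large $t_\ga$ this gives
\[4e^{-s_\ga}\big(1+O(e^{-s_\ga})\big)=\left|\frac{(a-b)(\ga c-\ga d)}{(a-\ga d)(b-\ga c)}\right|.\]
By (\ref{exact}) it follows that
\[s_\ga=t_\ga+\log|(a-\zeta_\ga)(b-\zeta_\ga)|+\log|(c-\zeta'_\ga)(d-\zeta'_\ga)|+{\rm const}+O(e^{-t_\ga}),\]
where a factor is omitted if the corresponding point is $\infty$. So \ref{smooth} applies, and integration over $\alpha\times\varsigma$ finishes the proof.\hfill$\Box$

\medskip
The same argument gives the classical expansions on a Schottky cover.

\begin{cor}\label{schottky}
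Let $\Ga$ be any Schottky group, classical or not, with free generators $g_1,\ldots,g_r$, and let $w_0\in\Omega$. Order $\Ga$ as in Theorem \ref{sharp}. Then the series
\[\sum_{\ga\in\Ga}\Big(\frac1{w-\ga g_jw_0}-\frac1{w-\ga w_0}\Big)dw\qquad(j=1,\ldots,r)\]
converge locally uniformly to the normalized holomorphic differentials of $X$. The product
\[(z-w)^2\prod_{\ga\ne1}\frac{(\ga z-w)(\ga w-z)}{(\ga z-z)(\ga w-w)}\]
converges locally uniformly on $(\Omega\cap\C)^2$ to the square of the Schottky--Klein prime function.
\end{cor}
{\bf Proof: }Here $L$ is spanned by the Schottky curves. The series converge to the $\omega_j$, which are normalized by (\ref{period}). The factor of $\ga$ in the product is $\exp(-\int_w^z\int_w^zD_\ga^{-2})$, so the product converges by \ref{sharp}. The prime function $E$ satisfies $\partial_z\partial_w\log E=B$, and $E(z,w)/(z-w)$ is symmetric and equal to $1$ on the diagonal (see \cite{fay}). Hence the limit is $E^2$.\hfill$\Box$

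\begin{thebibliography}{GMP}
\bibitem[Ak]{ak} T. Akaza: Singular sets of some Kleinian groups. Nagoya Math. J. 26 (1966), 127--143.
\bibitem[BO]{bo} U. Bunke, M. Olbrich: The spectrum of Kleinian manifolds. J. Funct. Anal. 172 (2000), 76--164.
\bibitem[Bu]{bu} W. Burnside: On a class of automorphic functions. Proc. London Math. Soc. 23 (1891), 49--88.
\bibitem[CD]{cd} D. Chatzakos, P. Dimakis: Square root cancellation in the hyperbolic lattice counting problem over cocompact groups. arXiv:2609.33829.
\bibitem[Ch]{ch} P. Chernoff: Essential self-adjointness of powers of generators of hyperbolic equations. J. Funct. Anal. 12 (1973), 401--414.
\bibitem[EM]{em} A. Eskin, C. McMullen: Mixing, counting, and equidistribution in Lie groups. Duke Math. J. 71 (1993), 181--209.
\bibitem[Fa]{fay} J. Fay: Theta functions on Riemann surfaces. Lecture Notes in Math. 352, Springer 1973.
\bibitem[GS]{giso} H. Gillet, C. Soul\'e: Arithmetic intersection theory. Publ. Math. IHES 72 (1990), 93--174.
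\bibitem[GMP]{gmp} C. Guillarmou, S. Moroianu, J. Park: Eta invariant and Selberg zeta function of odd type over convex co-compact hyperbolic manifolds. arXiv:0901.4082.
\bibitem[Ho]{hou} Y. Hou: On smooth moduli space of Riemann surfaces. arXiv:1610.03132.
\bibitem[LP1]{lp1} P. Lax, R. Phillips: The asymptotic distribution of lattice points in Euclidean and non-Euclidean spaces. J. Funct. Anal. 46 (1982), 280--350.
\bibitem[LP2]{lp2} P. Lax, R. Phillips: Translation representation for automorphic solutions of the wave equation in non-Euclidean spaces I. Comm. Pure Appl. Math. 37 (1984), 303--328.
\bibitem[Ma]{ma} Yu. I. Manin: Three-dimensional hyperbolic geometry as $\infty$-adic Arakelov geometry. Invent. Math. 104 (1991), 223--244.
\bibitem[MM]{mm} Yu. I. Manin, M. Marcolli: Holography principle and arithmetic of algebraic curves. arXiv:hep-th/0201036.
\bibitem[Mi]{mi} V. Mityushev: Convergence of the Poincar\'e series for some classical Schottky groups. Proc. Amer. Math. Soc. 126 (1998), 2399--2406.
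\bibitem[My]{my} P. J. Myrberg: Zur Theorie der Konvergenz der Poincar\'eschen Reihen. Ann. Acad. Sci. Fenn. A 9 (1916).
\bibitem[NS]{ns} E. Nelson, W. F. Stinespring: Representation of elliptic operators in an enveloping algebra. Amer. J. Math. 81 (1959), 547--560.
\bibitem[Ra]{ra} M. Ratner: The rate of mixing for geodesic and horocycle flows. Ergodic Theory Dynam. Systems 7 (1987), 267--288.
\bibitem[Sch]{sch} F. Schottky: \"Uber eine specielle Function, welche bei einer bestimmten linearen Transformation ihres Arguments unver\"andert bleibt. J. reine angew. Math. 101 (1887), 227--272.
\bibitem[Su1]{su1} D. Sullivan: The density at infinity of a discrete group of hyperbolic motions. Publ. Math. IHES 50 (1979), 171--202.
\bibitem[Su2]{su2} D. Sullivan: Entropy, Hausdorff measures old and new, and limit sets of geometrically finite Kleinian groups. Acta Math. 153 (1984), 259--277.
\bibitem[Su3]{su3} D. Sullivan: Related aspects of positivity in Riemannian geometry. J. Differential Geom. 25 (1987), 327--351.
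\bibitem[We]{we} A. Werner: Arakelov intersection indices of linear cycles and the geometry of buildings and symmetric spaces. arXiv:math/0006128.
\end{thebibliography}
\end{document}
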